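\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\fix}{fix}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\mF}{\mathbb F}
\newcommand{\mZ}{\mathbb Z}

\begin{document}

\title[Automorphism groups of Steiner systems]{The automorphism groups of Steiner systems of strength at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which finite groups are full automorphism groups of Steiner systems $S(t,k,v)$ with given $k>t\ge 3$. It is proved that for $t=3$ every finite group occurs, for every $k$ and all sufficiently large admissible~$v$. For arbitrary $t$, the same holds for every group whose order has no prime divisor less than~$t$. For $t\ge 6$, none of these primes can be allowed. Moreover, if $t\ge 6$ is composite, then some cyclic group acts faithfully on no $S(t,t+1,v)$ at all.
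\end{abstract}

\maketitle

\section{Introduction}

A class of combinatorial structures is called \emph{universal} if every finite group is isomorphic to the automorphism group of one of its members. Proving universality involves two tasks: to make a given group act, and to exclude all other automorphisms. Steiner triple systems are a good example. Mendelsohn~\cite{Me} proved in 1978 that they are universal, and Doyen and Kantor~\cite{DK} showed that each group occurs for every sufficiently large feasible number of points.

In the present paper, both tasks are considered for Steiner systems of higher strength.

A \emph{Steiner system} $S(t,k,v)$ is a family of $k$-subsets (\emph{blocks}) of a set of $v$ points such that each $t$-subset lies in exactly one block. If it exists, then $v$ is \emph{admissible}, which means that the numbers
$$
\lambda_s(v)=\binom{v-s}{t-s}\Big/\binom{k-s}{t-s}\qquad(0\le s<t)
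$$
are integers. By Keevash's theorem~\cite{Ke}, the converse is true for large~$v$.

In 1981, Babai conjectured that for $t=2$ the Steiner systems with any fixed block size are universal \cite[Conjecture~2.8]{Ba}. A proof for the case where $k$ or $k-1$ is a prime power can be found in~\cite{Ka1}. For $t=2$ and arbitrary~$k$, Kantor~\cite{Ka2} realized every group of odd order as a subgroup of the automorphism group, for all large admissible~$v$. Our subject is the same question for $t\ge 3$. Here, to our knowledge, universality was known only for the quadruple systems $S(3,4,v)$, and only with specially chosen orders~\cite{Me}. For general $t$ and~$k$, asymptotically optimal packings invariant under a prescribed group were recently obtained in~\cite{Ch}.

Our first result settles the question for $t=3$, and for a large class of groups it does so in every strength.

\begin{theorem}\label{main}
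Let $k>t\ge 3$, and let $G$ be a finite group. Assume that $t=3$ or that $|G|$ has no prime divisor less than~$t$. Then for every sufficiently large admissible~$v$, there is an $S(t,k,v)$ whose full automorphism group is isomorphic to~$G$.
\end{theorem}

The restriction on small primes reflects a real obstruction. In particular, the analog of Babai's conjecture for arbitrary strength is false.

\begin{theorem}\label{neg}
Let $k>t\ge 4$.
\begin{enumerate}
\item[(1)] Let $p$ be a prime such that $k-t+1<p<t$, or let $p=2$, $k=t+1$, and $t\ge 6$. If $p^a>k$ and $v\equiv k\pmod{p^a}$, then no $S(t,k,v)$ has an automorphism of order~$p^a$.
\item[(2)] If $t\ge 6$ is composite, then no $S(t,t+1,v)$ has an automorphism of order~$(t!)^2$.
\end{enumerate}
\end{theorem}

To control the full automorphism group, we adapt an idea from Ponomarenko's work on generalized Paley graphs~\cite{Po}. There, a Weil-type estimate shows that a bounded set of vertex pairs is distinguished by more than half of the vertices in a neighborhood, and this is played against the number of fixed points of a hypothetical automorphism. We arrange small subsystems, called cells, along generalized Paley graphs, and use the following two facts:
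\begin{enumerate}
\item[(a)] the cells through a suitable bounded set of points cover more than three quarters of all points (Section~\ref{paley});
\item[(b)] an automorphism outside $G$ agrees with each element of $G$ on at most $v/2+k$ points (Section~\ref{prelim}).
\end{enumerate}
It follows that such an automorphism differs from all elements of $G$ on quadratically many cells, and a random refilling of the cells destroys it. Replacing subsystems is a familiar device, see~\cite{Me,Ka1}. The Schur rings of~\cite{Po} are not needed, because (b) is elementary.

It remains to find a $G$-invariant system containing the cells. The $t$-sets with nontrivial stabilizer are covered explicitly in Section~\ref{special}. From each remaining orbit we select one $t$-set, in such a way that Keevash's theorem applies to the selected sets; this is done in Section~\ref{invariant}.

The two theorems combine into exact criteria. Call a finite group \emph{$t$-representable} if for every $k>t$ it is isomorphic to the automorphism group of an $S(t,k,v)$ for all sufficiently large admissible~$v$.

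\begin{corollary}\label{cor}
Let $t\ge 3$. All finite groups are $t$-representable if and only if $t=3$. For $t\ge 6$ and a prime~$p$, all finite $p$-groups are $t$-representable if and only if $p\ge t$.
\end{corollary}

We do not decide whether all $2$-groups are $t$-representable for $t=4,5$, nor whether the systems $S(t,t+1,v)$ are universal when $t=4$ or $t\ge 5$ is prime.

\section{Steiner systems and hypergraphs}\label{prelim}

In this section, we fix the terminology and quote the decomposition theorems used later.

\subsection{Notation}
Throughout, $V$ is a set of $v$ points. Permutations act on the right, $\fix(\sigma)$ is the number of fixed points of~$\sigma$, and $G_S$ is the setwise stabilizer of $S$ in~$G$. Put $\kappa_s=\binom{k-s}{t-s}$. The number $\lambda_s(v)$ is an integer polynomial in $v$ divided by $(k-s)\cdots(k-t+1)$, which is a divisor of~$k!$. Hence for every positive integer~$c$,
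\begin{equation}\label{cong}
v\equiv u\pmod{c\,k!}\quad\Longrightarrow\quad\lambda_s(v)-\lambda_s(u)\in c\,\mZ .
\end{equation}
A \emph{partial system} is a family of $k$-subsets (blocks) of $V$, any two of which share fewer than $t$ points. A set is \emph{covered} if it lies in a block.

\subsection{Chains and decompositions}
A \emph{$t$-chain} $X$ is a formal integer combination of $t$-subsets of~$V$. A \emph{$t$-graph} is a set of $t$-subsets (\emph{edges}), and is identified with the sum of its edges. The \emph{clique} on a $k$-set is the sum of its $t$-subsets. For $S\subseteq V$, let $\deg_X(S)$ be the sum of the coefficients in $X$ of the $t$-sets containing~$S$. The chain $X$ is \emph{divisible} if $\kappa_{|S|}$ divides $\deg_X(S)$ whenever $0\le |S|<t$. Cliques are divisible, and the converse is due to Graver and Jurkat~\cite{GJ} and Wilson~\cite{Wi}.

\begin{theorem}\label{gjw}
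If $k>t\ge 0$ and $v\ge k+t$, then every divisible $t$-chain is an integer combination of cliques.
\end{theorem}

The \emph{neighborhood} of a $(t-1)$-set $S$ in a $t$-graph $X$ consists of the points $\alpha$ with $S\cup\{\alpha\}\in X$. The $t$-graph is \emph{$(c,h,\rho)$-typical} if, for all $a\le h$, the neighborhoods of any $a$ distinct $(t-1)$-sets have between $(1-c)\rho^av$ and $(1+c)\rho^av$ common points. The next theorem was proved in~\cite{Ke}; see also \cite[Theorem~1.1]{GKLO}.

\begin{theorem}\label{keevash}
Given $k>t\ge 2$ and $0<\rho\le 1$, there are $c>0$ and a positive integer $h$ such that, for all large~$v$, every divisible $(c,h,\rho)$-typical $t$-graph on $v$ points is an edge-disjoint union of cliques.
\end{theorem}

\subsection{Fixed points}
The following bound is standard.

\begin{lemma}\label{half}
If $\sigma\ne 1$ is an automorphism of an $S(t,k,v)$ with $k>t\ge 2$, then $\fix(\sigma)\le v/2+k$.
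\end{lemma}

\begin{proof}
We may assume that there is a set $S$ of $t-2$ fixed points. Let $\alpha^\sigma\ne\alpha$. The blocks containing $S\cup\{\alpha\}$ cover~$V$, and there are $(v-t+1)/(k-t+1)\le v/2$ of them. If such a block has two fixed points outside~$S$, then it is $\sigma$-invariant and contains~$\alpha^\sigma$. This happens for at most one block, and the bound follows.
\end{proof}

\section{Invariant decompositions}\label{invariant}

From now on, $k>t\ge 3$ and the group $G$ are fixed, and
$$
V=U\cup\Omega,\qquad\Omega=G\times I,\qquad |U|=u,\qquad |I|=n,
$$
where the union is disjoint. The group $G$ fixes $U$ pointwise and acts semiregularly on $\Omega$ by $(x,i)^g=(xg,i)$. In asymptotic statements, $n$ tends to infinity and $u$ is fixed.

A chain of the form $T^g-T$, where $T$ is a $t$-set and $g\in G$, is called a \emph{move}. A chain $X$ is \emph{balanced} if, whenever $|S|<t$, the sum of $\deg_X$ over the $G$-orbit of $S$ is a multiple of~$\kappa_{|S|}$. Moves and cliques are balanced.

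\begin{lemma}\label{balanced}
If $u\ge k+t$, then every balanced chain is the sum of a divisible chain and an integer combination of moves.
\end{lemma}

\begin{proof}
Let $X$ be balanced. We are free to add multiples of moves and cliques to it. If the support of $X$ consists of subsets of~$U$, then $X$ is divisible, since each subset of $U$ forms an orbit by itself. Otherwise, let $Q$ be a largest set of the form $T\cap\Omega$ with $T$ in the support, and put $j=|Q|$. By adding moves, we may assume that no other set in the orbit of $Q$ has this form.

Let $F\subseteq U$ and $|F|<t-j$. Any other set in the orbit of $Q\cup F$ is equal to $Q^g\cup F$ with $Q^g\ne Q$, and has degree zero by the maximality of~$j$. Therefore $\kappa_{j+|F|}$ divides $\deg_X(Q\cup F)$. Again by maximality, the terms of $X$ containing $Q$ give, after deletion of~$Q$, a $(t-j)$-chain on~$U$. We have just seen that it is divisible for the parameters $(t-j,k-j)$. By Theorem~\ref{gjw}, it is an integer combination of cliques on $(k-j)$-sets $Z\subseteq U$.

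Subtract from $X$ the same combination of the cliques on the sets $Q\cup Z$. This removes all terms containing~$Q$, and otherwise changes only terms having fewer than $j$ points in~$\Omega$. We finish by induction on $j$ and on the number of orbits of $j$-sets of the form $T\cap\Omega$.
\end{proof}

To pass from integer combinations of moves to sums of distinct moves, we use a theorem of Lev, Muzychuk, and Pinchasi~\cite{LMP}.

\begin{theorem}\label{lmp}
Let $A$ be a nontrivial finite abelian group of exponent~$e$, and let $B_1,\ldots,B_z$ be generating subsets of~$A$, where $z>2e\ln\log_2|A|$. Then every element of $A$ is equal to $\sum_{i=1}^z\sum_{b\in B_i'}b$ for some subsets $B_i'\subseteq B_i$.
\end{theorem}

\begin{lemma}\label{complete}
There is $\varepsilon>0$, depending only on $t$, $k$, and~$G$, with the following property. Let $u\ge k+t$, and let $v$ be admissible and sufficiently large. Let $\cP$ be a $G$-invariant partial system on $V$ such that
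\begin{enumerate}
\item[(P1)] every $t$-set with nontrivial stabilizer in $G$ is covered;
\item[(P2)] every $(t-1)$-set lies in at most $\varepsilon v$ covered $t$-sets;
\item[(P3)] if $|S|<t$, then the number $b(S)$ of blocks containing $S$ is congruent to $\lambda_{|S|}(v)$ modulo~$|G_S|$.
\end{enumerate}
Then $\cP$ is contained in a $G$-invariant $S(t,k,v)$ on~$V$.
\end{lemma}

\begin{proof}
Take $c$ and $h$ from Theorem~\ref{keevash} for $\rho=1/|G|$, and put
$$
\varepsilon=\min\{2^{-t-1},\ c\rho^h/(4h)\}.
$$
Let $X$ be the $t$-graph of uncovered $t$-sets. By (P1), all orbits of $G$ on $X$ are regular. A \emph{transversal} is a subset of $X$ containing exactly one edge of each orbit. It suffices to find a divisible $(c,h,\rho)$-typical transversal. Indeed, it decomposes into cliques, and the $G$-images of these cliques decompose~$X$.

Every transversal $D$ is balanced. To see this, note that for $s=|S|<t$,
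$$
|G_S|\sum_{S'\in S^G}\deg_D(S')=\sum_{g\in G}\deg_{D^g}(S)=\deg_X(S)=\kappa_s\,(\lambda_s(v)-b(S)),
$$
and apply (P3).

Put $z=\lceil(\ln v)^2\rceil$. For each orbit of $G$ on~$X$, make three random choices, all of them independent: a uniform \emph{representative} $T$, a uniform \emph{label} $g\in G$, and a \emph{color}. Each of the colors $1,\ldots,z$ has probability $\varepsilon/z$, and with the remaining probability the orbit is uncolored. The \emph{move of the orbit} is $T^g-T$. Let $D_0$ be the set of representatives. We claim that with probability $1-o(1)$ the following statements hold:
\begin{enumerate}
\item[(i)] for $a\le h$, the number of common neighbors in $D_0$ of any $a$ distinct $(t-1)$-sets differs from $\rho^av$ by at most $2h\varepsilon v$;
\item[(ii)] every $(t-1)$-set lies in at most $2\varepsilon v$ edges from colored orbits;
\item[(iii)] for each color, every move is congruent, modulo divisible chains, to an integer combination of the moves of the orbits of this color.
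\end{enumerate}

To prove (i), let $S_1,\ldots,S_a$ be distinct $(t-1)$-sets. By (P2), all but $h\varepsilon v+O(1)$ points $\alpha$ satisfy the following conditions: $\alpha\in\Omega$, the orbit of $\alpha$ meets no~$S_i$, and all the sets $S_i\cup\{\alpha\}$ belong to~$X$. For such an~$\alpha$, an element of $G$ taking one of these sets to another fixes~$\alpha$, and so is trivial. Thus $\alpha$ is a common neighbor with probability~$\rho^a$. Furthermore, points from different $G$-orbits involve disjoint sets of edge orbits. Hence the number of these common neighbors is a sum of at most $n$ independent variables with values in $[0,|G|]$. By Hoeffding's inequality, it deviates from its mean by more than $\varepsilon v/2$ with probability exponentially small in~$v$. A union bound gives~(i). Statement (ii) follows in the same way, because each orbit has $|G|$ edges.

To prove (iii), fix a color and a move $T^g-T$, where $T=\{\alpha_1,\ldots,\alpha_t\}$ is any $t$-set. Given distinct points $\beta_1,\ldots,\beta_t$ outside~$T$, consider, as in~\cite{GJ}, the \emph{octahedron}
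$$
O=\sum_{Y\subseteq\{1,\ldots,t\}}(-1)^{|Y|}\,\bigl(\{\alpha_i:\ i\notin Y\}\cup\{\beta_i:\ i\in Y\}\bigr).
$$
A set of size less than $t$ misses some pair $\{\alpha_i,\beta_i\}$, so its degree in $O$ is zero. Thus $O$ and $O^g$ are divisible.

Choose the $\beta_i$ one at a time so that all terms of $O$ other than $T$ belong to~$X$. At each step, (P2) excludes at most $2^{t-1}\varepsilon v\le v/4$ points. We can therefore find $\lfloor v/(2t|G|)\rfloor$ such octahedra for which all the new points lie in distinct $G$-orbits in $\Omega$ not meeting~$T$. Then all their terms other than $T$ lie in distinct orbits. With probability $(\varepsilon\rho^2/z)^{2^t-1}$, all these terms of a given octahedron are representatives with label $g$ and with the given color. In that case, the chain $O^g-O$ expresses $T^g-T$ as required. These events are independent, so the probability that none occurs is at most $\exp(-\sqrt v)$ for large~$v$. A union bound gives~(iii).

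Fix choices satisfying (i)--(iii). The group of chains modulo divisible chains embeds in $\bigoplus_{|S|<t}\mZ/\kappa_{|S|}\mZ$. Let $A$ be its subgroup generated by the moves. The exponent of $A$ divides~$k!$, and $\log_2|A|=O(v^{t-1})$. By Lemma~\ref{balanced}, the class of $D_0$ lies in~$A$. If $A$ is trivial, put $D=D_0$. Otherwise, (iii) and Theorem~\ref{lmp} show that adding to $D_0$ the moves of some distinct colored orbits gives a divisible chain~$D$. Each of these moves just changes the representative of its orbit, so $D$ is a transversal. By (i) and~(ii), the number of common neighbors in $D$ of $a\le h$ distinct $(t-1)$-sets differs from $\rho^av$ by at most $4h\varepsilon v\le c\rho^av$. Thus $D$ is typical.
\end{proof}

\section{Sets with nontrivial stabilizer}\label{special}

This section is the only place where the hypothesis on $G$ is used.

\begin{lemma}\label{start}
Let $t$ and $G$ be as in Theorem~\ref{main}, and let $w$ be a positive integer. Assume that $u>wk|G|$, that an $S(t,k,u)$ exists, and that $n$ is a sufficiently large multiple of $w|G|\,k!$. Then there is a $G$-invariant partial system $\cP_0$ on $V$ satisfying {\rm(P1)} and {\rm(P3)}, and such that
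\begin{enumerate}
\item[(1)] every $(t-1)$-subset of $U$ lies in at most $u+v/w$ covered $t$-sets;
\item[(2)] every point of $\Omega$ lies in $O(1)$ blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|S|\le t$, $S\not\subseteq U$, and $G_S\ne 1$. The group $G_S$ is semiregular on $S\cap\Omega$, so its order divides $|S\cap\Omega|$. By the hypothesis, either $|G_S|=t$ and $t$ is prime, or $|G_S|=2$ and $t=3$. In both cases $S\cap\Omega$ is a single $G_S$-orbit. Hence
\begin{equation}\label{coset}
S\cap\Omega=Hx\times\{i\}
\end{equation}
for some $x\in G$ and $i\in I$, where $H=xG_Sx^{-1}$. Call a subgroup of $G$ \emph{small} if it has order~$t$, or if $t=3$ and it has order~$2$. Small subgroups have prime order, and there are fewer than $|G|$ of them.

Split $I$ into $w$ \emph{segments} of equal size. For each segment and each small subgroup~$H$, choose a family of subsets of~$U$, called \emph{heads}, as follows:
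\begin{itemize}
\item if $|H|=t$, take one set whose size is the remainder of $k$ modulo~$t$;
\item if $|H|=2$ and $k$ is odd, take all singletons;
\item if $|H|=2$ and $k$ is even, take the pairs of a perfect matching on~$U$, and add the empty set if $u/2\not\equiv\lambda_2(u)\pmod 2$.
\end{itemize}
In the last two cases $\lambda_2(u)=(u-2)/(k-2)$. Thus $u$ is even in the third case, and in both cases the number of heads is congruent to $\lambda_2(u)$ modulo~$2$.

A \emph{type} is a triple consisting of a segment, a small subgroup, and one of their heads. Since $u>wk|G|$, we can ensure that the heads of distinct types share at most one point. Namely, take the heads in the first case pairwise disjoint. In the third case, use distinct factors of a $1$-factorization of the complete graph on~$U$, avoiding the factors that contain a head from the first case.

Number the types $1,\ldots,N$, where $N$ is independent of~$n$. Identify each segment with $\mZ_{n'}\times\{1,\ldots,k!\}$, where $n'=n/(w\,k!)$. Let type number $\nu$ have subgroup $H$ and head~$F$. Then $j=(k-|F|)/|H|$ is an integer between $1$ and~$k$. Split $\{1,\ldots,k!\}$ into sets $Y$ of size~$j$. The sets
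$$
J=\{(a+\nu y,\,y):\ y\in Y\},\qquad a\in\mZ_{n'},
$$
partition the segment of this type. If $n'>N\,k!$, then two sets $J$ of distinct types share at most one index. The blocks of type $\nu$ are the $k$-sets
$$
F\cup(Hx\times J),\qquad x\in G.
$$
Let $\cP_0$ consist of the blocks of all types and the blocks of an $S(t,k,u)$ on~$U$. This family is $G$-invariant.

Every head has fewer than $t$ points. So two blocks of the same type share fewer than $t$ points, as do a block of some type and a block inside~$U$. Consider two blocks of distinct types. If their segments or their subgroups differ, then they share at most one point in $U$ and at most one in~$\Omega$. Otherwise the subgroup has order~$2$ and the heads are disjoint, so again the blocks share at most two points. Thus $\cP_0$ is a partial system.

Property (P1) follows from~\eqref{coset} and the choice of heads. A point of $\Omega$ lies in at most one block of each type, which gives~(2). Since $t-1\ge 2$, a $(t-1)$-subset of $U$ lies in the head of at most one type. The blocks of that type contain only $|G|n/w$ points of~$\Omega$, which gives~(1).

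It remains to verify (P3). By~\eqref{cong}, $v$ is admissible and $\lambda_s(v)\equiv\lambda_s(u)\pmod{|G|}$. The number of blocks of a given type is $\frac{|G|}{|H|}\cdot\frac{n}{wj}$, a multiple of~$|G|$. Hence $b(S)\equiv\lambda_{|S|}(u)\pmod{|G|}$ if $S\subseteq U$ and $|S|<t$. For any other $S$ with $|S|<t$ and $G_S\ne 1$, we have $t=3$ and $S=Hx\times\{i\}$ with $|H|=|G_S|=2$. Then $b(S)$ is the number of heads chosen for $H$ and the segment of~$i$, and this number has the parity of~$\lambda_2(u)$.
\end{proof}

\section{Distinguishing permutations by generalized Paley graphs}\label{paley}

We need a well-known consequence of Weil's theorem. The case where all the cosets are equal to $M$ is the Babai--G\'al--Wigderson estimate \cite[Lemma~3.6]{BGW} used in~\cite{Po}.

\begin{lemma}\label{weil}
Let $M$ be a subgroup of index $d$ in $\mF_q^\times$, let $M_1,\ldots,M_r$ be cosets of~$M$, and let $y_1,\ldots,y_r\in\mF_q$ be distinct. The number of $y\in\mF_q$ with $y-y_i\in M_i$ for all $i$ differs from $q/d^r$ by at most~$2r\sqrt q$.
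\end{lemma}

\begin{proof}
Let $\chi$ be a multiplicative character of order~$d$, and let $c_i\in M_i$. The number in question is
$$
d^{-r}\sum_{0\le e_1,\ldots,e_r<d}\ \ \sum_{y\ne y_1,\ldots,y_r}\chi\Bigl(\prod_{i=1}^r\bigl((y-y_i)/c_i\bigr)^{e_i}\Bigr).
$$
The inner sum equals $q-r$ if all $e_i$ vanish. Otherwise its absolute value is at most $(r-1)\sqrt q+r$ by Weil's bound \cite[Theorem~5.41]{LN}.
\end{proof}

Fix an integer $m\ge 10$ such that $m>k$ and an $S(t,k,m)$ exists, and put $d=|G|^m$. By the prime number theorem for arithmetic progressions, there is a prime $q\equiv 1\pmod{2d}$ with $mq\le n$ and $mq=(1-o(1))n$. Identify a subset of $I$ with $\{1,\ldots,m\}\times\mF_q$, and write the corresponding points of $\Omega$ as triples $(x,j,y)$.

Let $M$ be the subgroup of index $d$ in~$\mF_q^\times$, and fix a bijection from $\mF_q^\times/M$ onto~$G^m$. For $a\in\mF_q$, $b\in\mF_q^\times$, and $g\in G$, define the \emph{cell}
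$$
C(a,b,g)=\{(g_jg,\ j,\ a+jb):\ j=1,\ldots,m\},
$$
where $(g_1,\ldots,g_m)$ corresponds to~$bM$. For fixed $a$ and~$b$, these $|G|$ cells are pairwise disjoint and form a $G$-orbit. Since $q>m$, two points of a cell determine $a$, $b$, and~$g$. Thus distinct cells share at most one point.

Call two distinct points \emph{adjacent} if they lie in a common cell. For $j\ne 1$, the points $(1,1,y')$ and $(x,j,y)$ are adjacent if and only if $b=(y-y')/(j-1)$ is nonzero and its tuple satisfies $g_jg_1^{-1}=x$. In other words,
\begin{equation}\label{adj}
(1,1,y')\text{ is adjacent to }(x,j,y)\quad\Longleftrightarrow\quad y-y'\in W_{x,j},
\end{equation}
where $W_{x,j}$ is a union of exactly $d/|G|$ cosets of~$M$. The relation on the right is a union of copies of the generalized Paley graph of order $q$ and degree $(q-1)/d$.

We say that a cell \emph{distinguishes} a permutation $\sigma\in\sym(V)$ from $G$ if no element of $G$ agrees with $\sigma$ on the whole cell. The following lemma is modeled on \cite[Lemmas~5.1 and~6.1]{Po}.

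\begin{lemma}\label{dist}
There is $\delta>0$ such that the following statements hold for all large~$n$:
\begin{enumerate}
\item[(1)] given $r=3|G|$ distinct points of the form $(1,1,y)$, more than $3v/4$ points are adjacent to at least one of them;
\item[(2)] if $\sigma\in\sym(V)$ agrees with each element of $G$ on at most $v/2+k$ points, then at least $\delta v^2$ cells distinguish $\sigma$ from~$G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in G$ and $j\ne 1$, and sum the estimate of Lemma~\ref{weil} over all $r$-tuples of cosets outside~$W_{x,j}$. By~\eqref{adj}, the number of points $(x,j,y)$ adjacent to none of the given points is
$$
(1-1/|G|)^rq+O(\sqrt q)\le q/20+O(\sqrt q).
$$
There are $|G|(m-1)$ pairs $(x,j)$, and $v=(1+o(1))|G|mq$. Statement (1) follows, since $\frac{19}{20}\cdot\frac{m-1}{m}>\frac34$.

To prove (2), put $\Delta_g=\{\alpha\in V:\ \alpha^\sigma=\alpha^g\}$ for $g\in G$. A point of $\Omega$ belongs to at most one of these sets. Hence there is a set $\Lambda$ of at least $q/(|G|+1)$ points of the form $(1,1,y)$ that either lies in one set~$\Delta_g$ or meets none of them. Let $\Delta$ be this $\Delta_g$ in the first case, and be empty in the second. Any cell containing a point of $\Lambda$ and a point outside $\Delta$ distinguishes $\sigma$ from~$G$.

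Choose $\lfloor|\Lambda|/r\rfloor$ disjoint $r$-subsets of~$\Lambda$. By~(1), each of them has at least $v/4-k$ adjacent points outside~$\Delta$. This gives at least $\lfloor|\Lambda|/r\rfloor(v/4-k)$ ordered pairs of points lying in distinguishing cells. A cell contains fewer than $m^2$ ordered pairs, and (2) follows.
\end{proof}

\section{Proof of the main results}

\subsection{Preliminaries}
Let $t$, $k$, and $G$ be as in Theorem~\ref{main}. Take $\varepsilon$ from Lemma~\ref{complete}, fix an integer $w\ge 2/\varepsilon$, and put $R=w|G|^2k!$. Choose $u_0>wk|G|$ so that an $S(t,k,u)$ exists for every admissible $u\ge u_0$. Note that $u_0\ge k+t$.

Given a large admissible~$v$, choose $u\equiv v\pmod R$ with $u_0\le u<u_0+R$. Then $u$ is admissible by~\eqref{cong}, and $n=(v-u)/|G|$ is a multiple of $w|G|\,k!$. Only finitely many values of $u$ occur, so we may regard $u$ as fixed.

Let $\cP_0$ be the partial system of Lemma~\ref{start}. Call a cell \emph{free} if it meets each block of $\cP_0$ in at most one point. The set of free cells is $G$-invariant. By Lemma~\ref{start}(2), only $O(v)$ pairs of points of $\Omega$ are covered by~$\cP_0$. Therefore all but $O(v)$ cells are free.

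\begin{lemma}\label{exists}
There is a $G$-invariant $S(t,k,v)$ on $V$ in which every free cell carries a subsystem $S(t,k,m)$.
\end{lemma}

\begin{proof}
Place an $S(t,k,m)$ on one free cell from each orbit, and add all $G$-images of these blocks to~$\cP_0$. The result is a $G$-invariant partial system satisfying~(P1).

A $(t-1)$-set lies in at most one cell. So if it meets~$\Omega$, then it lies in $O(1)$ covered $t$-sets. If it is contained in~$U$, then it lies in at most $u+v/w\le\varepsilon v$ of them. This gives~(P2).

The number of added blocks is a multiple of~$|G|$. Moreover, every nonempty subset of a cell has trivial stabilizer, because its points lie in distinct regular orbits. Thus (P3) is preserved, and Lemma~\ref{complete} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Start with the system of Lemma~\ref{exists}. For each orbit of free cells, choose independently a uniformly random $S(t,k,m)$ on one cell of the orbit, and call it the \emph{filling} of the orbit. Replace the subsystems on the cells of the orbit by the $G$-images of the filling. We obtain a random $G$-invariant Steiner system~$\cD$.

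Let $\Sigma$ be the set of permutations of $V$ that agree with each element of $G$ on at most $v/2+k$ points. If $\sigma\in\aut(\cD)\setminus G$, then Lemma~\ref{half}, applied to the automorphisms $\sigma g^{-1}$, shows that $\sigma\in\Sigma$. It therefore suffices to prove that with positive probability no element of $\Sigma$ is an automorphism of~$\cD$.

Fix $\sigma\in\Sigma$. For a free cell~$C$, let $E_C$ be the event that $\sigma$ takes every block inside $C$ to a block. We claim that if $C$ distinguishes $\sigma$ from~$G$, then $E_C$ fails for some choice of the fillings.

Suppose, on the contrary, that $E_C$ always holds. Let $T$ be a $t$-subset of~$C$, and let $B_1\ne B_2$ be $k$-subsets of $C$ containing~$T$. Each $B_i$ is a block for some filling of the orbit of~$C$. Keep the other fillings fixed. If $T^\sigma$ lay in no cell of that orbit, then the block through $T^\sigma$ would not depend on the remaining filling, and would be equal to both $B_1^\sigma$ and~$B_2^\sigma$. Thus each $T^\sigma$ lies in some~$C^g$. These cells are disjoint and any two points of $C$ lie in a common~$T$, so $C^\sigma=C^g$ for one element~$g$.

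Now $\sigma g^{-1}$ induces a permutation of $C$ preserving every $S(t,k,m)$ on~$C$. Such permutations form a normal subgroup of $\sym(C)$. It does not contain the alternating group, which is transitive on $k$-subsets. Since $m\ge 5$, it is trivial. Hence $\sigma$ agrees with $g$ on~$C$, a contradiction. This proves the claim.

Put $L=1+\binom mt$. The event $E_C$ is determined by at most $L$ fillings: those for $C$ and for the free cells containing a set $T^\sigma$ with $T\subseteq C$, $|T|=t$. So if $C$ distinguishes $\sigma$ from~$G$, then $E_C$ has probability at most $1-K^{-L}$, where $K$ is the number of Steiner systems on a given $m$-set. Since a $t$-set lies in at most one cell, each filling is involved in at most $|G|L$ of the events.

By Lemma~\ref{dist}(2), at least $\delta v^2/2$ free cells distinguish $\sigma$ from~$G$. Among them we can greedily select at least $\delta v^2/(2|G|L^2)$ cells whose events involve pairwise disjoint sets of fillings. These events are independent. It follows that $\sigma\in\aut(\cD)$ with probability at most $\exp(-\delta'v^2)$, where $\delta'>0$ depends on neither $v$ nor~$\sigma$. Since $v!\exp(-\delta'v^2)<1$ for large~$v$, some choice of the fillings gives $\aut(\cD)=G$. \qed

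\subsection{Proof of Theorem~\ref{neg}}
The obstruction comes from the fact that the fixed points of an automorphism must carry Steiner systems of several strengths at once.

\begin{lemma}\label{fixed}
Let $\sigma$ be an automorphism of an $S(t,k,v)$ that has prime order $p>k-t$ and moves at least $t$ points. Put $f=\fix(\sigma)$, and let $\tau\equiv t\pmod p$, where $0\le\tau\le\min\{t,f\}$. Then $f>\tau$, and $\binom{k-t+i}{i}$ divides $\binom{f-\tau+i}{i}$ for $1\le i\le\tau$.
\end{lemma}

\begin{proof}
Let $Q$ be the union of $(t-\tau)/p$ nontrivial cycles of~$\sigma$. If $F$ is a set of $\tau$ fixed points, then the block containing $Q\cup F$ is $\sigma$-invariant. Its other $k-t<p$ points are therefore fixed. Thus $F$ lies in exactly one set $F'$ of $\tau+k-t$ fixed points for which $Q\cup F'$ is a block. In particular, $f>\tau$. By double counting, any $\tau-i$ fixed points lie in exactly $\binom{f-\tau+i}{i}/\binom{k-t+i}{i}$ of the sets~$F'$.
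\end{proof}

\begin{lemma}\label{few}
Let $p$ be as in Theorem~{\rm\ref{neg}(1)}, and let $\sigma$ be an automorphism of order $p$ of an $S(t,k,v)$ that moves at least $t$ points. Then $\fix(\sigma)<t$. If $p$ is odd, then also $\fix(\sigma)<2p$.
\end{lemma}

\begin{proof}
Put $f=\fix(\sigma)$. First let $k-t+1<p<t$. Choose $\tau\equiv t\pmod p$ with $1\le\tau\le p$; then $\tau+p\le t$. Suppose that $f\ge\tau+p$. Lemma~\ref{fixed} with $i=1$, applied to $\tau$ and $\tau+p$, shows that $k-t+1$ divides both $f-\tau+1$ and $f-\tau-p+1$. Hence it divides~$p$, which is impossible. Thus $f<\tau+p\le\min\{t,2p\}$.

Now let $p=2$, $k=t+1$, and $t\ge 6$. Choose $\tau\in\{2,3\}$ of the same parity as~$t$; then $\tau+4\le t$. If $f\ge\tau+4$, then Lemma~\ref{fixed} with $i=2$ shows that none of $f-\tau$, $f-\tau-2$, $f-\tau-4$ is divisible by~$3$. This is absurd, so $f<t$.
\end{proof}

To prove statement~(1), suppose that $\gamma$ is an automorphism of order~$p^a$, and put $\sigma=\gamma^{p^{a-1}}$. The points moved by $\sigma$ form a nonempty union of $\gamma$-cycles of length $p^a>k$. Hence $\fix(\sigma)\equiv v\equiv k\pmod{p^a}$, and so $\fix(\sigma)\ge k$. This contradicts Lemma~\ref{few}.

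To prove statement~(2), suppose that a cyclic group $\Gamma$ of order $(t!)^2$ acts faithfully on an $S(t,t+1,v)$. Let $p\le t$ be a prime; then $p<t$, because $t$ is composite. The Sylow $p$-subgroup $\Gamma_p$ has order greater than~$t$. Let $\sigma_p\in\Gamma_p$ have order~$p$, and let $F_p$ be its set of fixed points. Every point outside $F_p$ lies in a regular $\Gamma_p$-orbit. Therefore Lemma~\ref{few} gives $|F_p|<t$, and also $|F_3|\le 5$.

The set $F_p$ is $\Gamma$-invariant and is too small to contain a regular orbit of $\Gamma_{p'}$ for any prime $p'\le t$. Hence $F_p\subseteq F_{p'}$. Thus all these sets have the same size~$f$, where $f\le 5$.

If $t-f$ had a prime divisor~$p$, then Lemma~\ref{fixed} for $\sigma_p$ and $\tau=f$ would give $f>f$. Consequently $t-f=1$, that is, $t=6$ and $f=5$. But then Lemma~\ref{fixed} for $\sigma_2$ and $\tau=i=2$ says that $3$ divides $\binom52=10$, a contradiction. \qed

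\subsection{Proof of Corollary~\ref{cor}}
The sufficiency in both statements follows from Theorem~\ref{main}. For the necessity, let $k=t+1$, and let either $p=3$ and $t\ge 4$, or $p<t$ and $t\ge 6$. Choose $p^a>k$. Since $\lambda_s(k)=1$, formula~\eqref{cong} shows that every $v\equiv k\pmod{p^ak!}$ is admissible. By Theorem~\ref{neg}(1), the cyclic group of order $p^a$ is not $t$-representable. \qed

\end{document}
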